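\documentclass[a4paper]{article}
\usepackage{fullpage}
\usepackage{amsmath, amsthm, amssymb, enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{que}[thm]{Question}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}

\newcommand{\aut}{\operatorname{Aut}}
\newcommand{\sym}{\operatorname{Sym}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\autq}{\aut(\Q,\leq)}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ind}{\mathrel{\downarrow}}

\begin{document}

\title{Universal sequences for the automorphisms of Fra\"iss\'e limits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  Hyde, Jonu\v sas, Mitchell and P\'eresse found a $2$-letter universal
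  sequence for $\autq$, and asked whether the automorphism group of the random
  graph has a universal sequence over any finite alphabet. We show that two
  letters suffice for the random graph, and for every Fra\"iss\'e limit with a
  stationary independence relation. For these structures, and for $(\Q,\leq)$,
  the $n$th word can be taken to have length $O(\log n)$, which is the least
  possible order of growth. When the independence relation need not be
  symmetric, ten letters suffice.

  We deduce a characterisation of the existence of a universal sequence among
  the Fra\"iss\'e limits that have such a relation after finitely many points
  are named. In the $\aleph_0$-categorical case, the only obstruction is a
  proper open subgroup of finite index. This is false for arbitrary
  $\aleph_0$-categorical structures.
\end{abstract}

\section{Introduction}

Galvin \cite{Galvin} proved that countably many permutations of an infinite set
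always lie in a $2$-generated subgroup. His proof expresses the $n$th
permutation by a word that depends only on $n$, and so establishes the stronger
of the two properties defined next.

\begin{de}
  A sequence $w_1,w_2,\ldots$ in the free semigroup $A^+$ is \emph{universal}
  for a group $G$ if, whenever $g_1,g_2,\ldots\in G$, some homomorphism
  $A^+\to G$ sends $w_n$ to $g_n$ for all $n$. It is an \emph{$m$-letter}
  sequence if $|A|=m$. The group $G$ has \emph{finite Sierpi\'nski rank} if
  there is $N$ such that each countable subset of $G$ lies in an $N$-generated
  subsemigroup.
\end{de}

Galvin's method also applies to the homeomorphism groups of the Cantor space,
the rationals and the irrationals (see \cite{HJMP2}), and Schneider
\cite{Schneider} has extended it to the unit groups of a class of purely
infinite rings. Le Roux and Mann \cite{LM} obtained related results for
transformation groups of manifolds. Sharpening an announcement of Kh\'elif
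\cite{Khelif}, Hyde, Jonu\v sas, Mitchell and P\'eresse proved the following.

\begin{thm}[Main Theorem of \cite{HJMP}]\label{thm-hjmp}
  The group $\autq$ has a $2$-letter universal sequence.
\end{thm}

The $n$th word of their sequence has length of order $n^3$. In
\cite[Question 1.9]{HJMP} they ask whether the automorphism group of the random
graph has finite Sierpi\'nski rank, whether it has a universal sequence over a
finite alphabet, and which Fra\"iss\'e limits have these properties. Single
equations in this group were studied by Droste and Truss \cite{DT}, but we know
of no earlier answer to these questions. The constructions of Galvin and of
\cite{HJMP} rely on elements with disjoint supports, and no two non-trivial
automorphisms of the random graph have disjoint supports.

We use instead the \emph{stationary independence relations} (SIRs) of Tent and
Ziegler \cite{TZ}, and the \emph{stationary weak independence relations}
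(SWIRs) of Li \cite{Li}, which need not be symmetric; see Definition
\ref{de-swir}. The random poset has a SIR, as does every relational Fra\"iss\'e
limit with free amalgamation, such as the random graph, the Henson graphs and
the random hypergraphs. The order $(\Q,\leq)$, the random tournament and the
ordered random graph have SWIRs. These and other examples can be found in
\cite{KSW}.\medskip

\noindent\textbf{Main Theorem.}
\textit{Let $M$ be $(\Q,\leq)$ or any Fra\"iss\'e limit with a SIR. Then
$\aut(M)$ has a $2$-letter universal sequence $(w_n)_{n\in\N}$ with
$|w_n|=O(\log n)$.}\medskip

The terms of a universal sequence for a non-trivial group are distinct, so one
of the first $n$ has length at least $\log_2 n-1$. Hence both the number of
letters and the order of growth are optimal. A single sequence serves all the
structures with a SIR. For $(\Q,\leq)$ we use Theorem \ref{thm-hjmp}, and only
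the bound on the length is new.

Without symmetry we obtain a weaker conclusion.

\begin{thm}\label{thm-ten}
  The automorphism group of a Fra\"iss\'e limit with a SWIR has a $10$-letter
  universal sequence.
\end{thm}

By \cite[Corollary 1.7 and Theorem 1.5]{HJMP}, all these groups, unless
trivial, have uncountable cofinality and Bergman's property. For the random
graph this consequence was known from the theory of ample generics \cite{KR}.
That theory does not cover, for instance, the random poset \cite{KP}.

Theorem \ref{thm-ten} leads to the requested characterisation for a large class
of structures. We write $G_A$ for the pointwise stabiliser of $A$ in $G$.

\begin{thm}\label{thm-char}
  Let $G$ be the automorphism group of a Fra\"iss\'e limit $M$. Suppose that
  $M$ has a SWIR after the points of some finite set $A$ are named. Then:
  \begin{enumerate}[\rm (i)]
    \item $G$ has finite Sierpi\'nski rank if and only if it has a finitely
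      generated dense subgroup;
    \item $G$ has a universal sequence over a finite alphabet if and only if it
      is a product of finitely many conjugates of $G_A$;
    \item if $M$ is $\aleph_0$-categorical, then $G$ has finite Sierpi\'nski
      rank, and it has a universal sequence over a finite alphabet if and only
      if it has no proper open subgroup of finite index.
  \end{enumerate}
\end{thm}

It is tempting to expect (iii) to hold for every $\aleph_0$-categorical
structure. Proposition \ref{prop-example} shows that it does not. We have not
been able to characterise all Fra\"iss\'e limits, nor to remove the gap between
the Main Theorem and Theorem \ref{thm-ten}.

\begin{que}
  Is there a $2$-letter universal sequence for the automorphism group of every
  Fra\"iss\'e limit with a SWIR?
\end{que}

Several of our tools have antecedents. Showing that a product map is somewhere
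dense and then applying Baire category is a method of Lascar, adapted by
Macpherson and Tent \cite{MT}. Our use of independence in products of
conjugates is modelled on \cite{TZ, Li}. Lemma \ref{lem-wander} is a version of
the repulsive automorphisms of Kaplan and Simon \cite{KS}, and Lemma
\ref{lem-action} is a variant of M\"uller's tower construction \cite{Muller}.
The devices in Section \ref{section-short} are adapted from \cite{Galvin, HJMP,
DH, LM}.

Section \ref{section-prelim} collects definitions and basic lemmas. Theorem
\ref{thm-ten} is proved in Section \ref{section-ten}. Section
\ref{section-short} gives short words for $\autq$ and the symmetric group, and
the Main Theorem is proved in Section \ref{section-main}. Section
\ref{section-char} contains the proof of Theorem \ref{thm-char} and the
counterexample.

\section{Preliminaries}\label{section-prelim}

Functions act on the right, $g^h=h^{-1}gh$, and $\N=\{1,2,\ldots\}$. We count
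the identity as an involution. Throughout, $M$ is a countably infinite set and
$G$ is a closed subgroup of $\sym(M)$. Such groups are precisely the
automorphism groups of Fra\"iss\'e limits. A \emph{partial automorphism} is the
restriction of an element of $G$ to a finite set. For subsets $A,B$ of $M$ we
abbreviate $A\cup B$ to $AB$.

\begin{de}\label{de-swir}
  A \emph{SWIR} is a $G$-invariant relation $A\ind_C B$ on the finite subsets of
  $M$, read ``$A$ is independent from $B$ over $C$'', such that:
  \begin{enumerate}
    \item[(E)] for all $A,B,C$ there is $g\in G_C$ with $Ag\ind_C B$;
    \item[(S)] if $g\in G_C$, $A\ind_C B$ and $Ag\ind_C B$, then some element
      of $G_{BC}$ agrees with $g$ on $A$;
    \item[(M)] $A\ind_C BD$ implies $A\ind_C B$ and $A\ind_{CB}D$, while
      $AB\ind_C D$ implies $A\ind_C D$ and $B\ind_{CA}D$.
  \end{enumerate}
  It is a \emph{SIR} if, in addition, $A\ind_C B$ implies $B\ind_C A$.
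\end{de}

This is the usual definition, with finitely generated substructures replaced by
generating sets. We use the following standard consequences freely; see
\cite[Section 2.1]{KSW}. The converses of both implications in (M) hold
(\emph{transitivity}), and $A\ind_C B$ implies $AC\ind_C BC$. Also, by
invariance, (E) and (S) hold with the two sides exchanged, so the reverse of a
SWIR is a SWIR. In the next two lemmas $\ind$ is a SWIR.

\begin{lem}\label{lem-glue}
  Let $\phi$ and $\psi$ be partial automorphisms that are defined and agree on
  $C$. If $\dom\phi\ind_C\dom\psi$ and $\ran\phi\ind_{C\phi}\ran\psi$, then
  $\phi\cup\psi$ is a partial automorphism.
\end{lem}
\begin{proof}
  Extend $\psi$ to $g\in G$, and apply (S) to an element of $G_C$ extending
  $\phi g^{-1}$.
\end{proof}

\begin{lem}\label{lem-three}
  If $E$ is finite, $\sigma\in G$ and $E\sigma\ind_\emptyset E$, then
  $G=G_E\,G_E^{\,\sigma}\,G_E$.
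\end{lem}
\begin{proof}
  Let $g\in G$. By (E) and (S), there is $s\in G_E$ with
  $E\sigma s\ind_\emptyset E\cup Eg$. By Lemma \ref{lem-glue}, some
  $t\in G_{E\sigma s}=s^{-1}G_E^{\,\sigma}s$ agrees with $g$ on $E$. Then
  $g\in G_Et$.
\end{proof}

\begin{lem}\label{lem-category}
  Let $\Phi$ be a continuous map from a non-empty Polish space to a Polish
  group, and let $Y$ be its image. If the image of every non-empty open set is
  somewhere dense, then $YY^{-1}$ is a neighbourhood of the identity.
\end{lem}
\begin{proof}
  Preimages of closed nowhere dense sets are nowhere dense, so $Y$ is not
  meagre. Being analytic, $Y$ has the Baire property, and Pettis's theorem
  \cite[Theorem 9.9]{Kechris} applies.
\end{proof}

Let $V$ be a countable set. Two maps $V\to M$, not necessarily injective, are
\emph{equivalent} if on each finite subset of $V$ they differ by an element of
$G$. An equivalence class is a \emph{configuration} on $V$. Compatible
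configurations on the finite subsets of $V$ determine one on $V$, since a
representative can be built one point at a time. Given a configuration,
independence of finite subsets of $V$ is meaningful, and a \emph{symmetry} is a
permutation of $V$ preserving the configuration.

A configuration is \emph{full} if, for each finite $B\subseteq V$, every
extension of the configuration on $B$ by one point is realised by a point of
$V$. By back-and-forth, a full configuration is represented by a surjection
$V\to M$. Its symmetries then induce elements of $G$.

\section{A finite alphabet}\label{section-ten}

In this section $\ind$ is a SWIR. We construct one sequence in a $3$-generated
subgroup of $G$, and show that products of six of its conjugates give all
sequences that tend to the identity and lie close enough to it.

\begin{lem}\label{lem-wander}
  There is $f\in G$ such that, for every finite $A\subseteq M$, we have
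  $Af^k\ind_\emptyset A$ for some $k\in\N$.
\end{lem}
\begin{proof}
  Let $V=\N\times\Z$ and $(l,i)f=(l,i+1)$. Order $V$ by the second coordinate,
  breaking ties by the first. We define a configuration on $V$ by recursion on
  the rows $\{l\}\times\Z$. To each $v$ in row $l$ we assign, $f$-equivariantly,
  a finite set $B(v)$ of smaller elements from earlier rows, and a configuration
  on $B(v)\cup\{v\}$ extending the one already defined on $B(v)$.

  Call a finite set $A$ \emph{closed} if $B(v)\subseteq A$ for all $v\in A$.
  Every finite set lies in a closed one. Adding the points of a closed set $A$
  in increasing order, we obtain from (E) and (S) a unique configuration on $A$
  that extends the assigned ones and satisfies
  \begin{equation}\label{eq-wander}
    v\ind_{B(v)}\{u\in A:u<v\}\qquad(v\in A).
  \end{equation}
  By (M) and uniqueness, these configurations are compatible and $f$ is a
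  symmetry.

  Any one-point extension of a finite subset of the earlier rows can be assigned
  to $(l,i)$ for large $i$. There are only countably many such extensions, so we
  can make the configuration on $V$ full. If $A$ is closed and $k$ is large,
  then every element of $Af^k$ exceeds every element of $A$. Hence
  $Af^k\ind_\emptyset A$, by \eqref{eq-wander} and transitivity.
\end{proof}

A sequence $h=(h_n)_{n\in\N}$ in $G$ is \emph{null} if each point of $M$ is
fixed by almost all $h_n$. Let $F\subseteq M$ be finite. A \emph{pattern} for
$h$ over $F$ is a sequence $(\phi_n)$ of partial automorphisms such that:
\begin{itemize}
  \item almost all $\phi_n$ equal the identity map of one fixed finite set;
  \item for each $n$ there is $E_n\subseteq F\cap\dom\phi_n$, on which $\phi_n$
    agrees with $h_n$, such that
    \begin{equation}\label{eq-pattern}
      E_nh_n\subseteq F,\qquad \dom\phi_n\ind_{E_n}F,\qquad
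      \ran\phi_n\ind_{E_nh_n}F.
    \end{equation}
\end{itemize}
A \emph{dual pattern} is a pattern for the reverse of $\ind$. A null sequence
$h$ is \emph{rich} if, for every pattern or dual pattern $(\phi_n)$ over any
$F$, there is $v\in G_F$ such that $h_n^v$ extends $\phi_n$ for all $n$.
Conjugates of rich sequences are rich.

\begin{lem}\label{lem-rich}
  Let $f$ be as in Lemma \ref{lem-wander}. There are $t,c\in G$ and $k_n\in\N$
  such that, with $s_n=t^nf^{k_n}$, the sequence $h_n=s_ncs_n^{-1}$ is rich.
\end{lem}
\begin{proof}
  We build $t$ and $c$ as unions of partial automorphisms. There are countably
  many pairs $(F,(\phi_n))$ satisfying the first condition in the definition of
  a pattern. Assign them to distinct stages, so that a pair is treated at a
  stage $m$ for which all $\phi_n$ with $n>m$ are the same identity map.

  Stage $m$ begins by putting the $m$th point of $M$ into the domains and ranges
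  of $t$ and $c$. Let $X$ be the finite set of all points considered so far.
  Extend $t$ so that $t^m$ is defined on $X$. Choose $k_m$ so that $Xs_m$ is
  independent from $\dom c\cup\ran c$ over $\emptyset$, and use Lemma
  \ref{lem-glue} to extend $c$ by the identity on $Xs_m$. Thus $h_m$ will fix
  $X$ pointwise, and $h$ will be null.

  Next consider the pair $(F,(\phi_n))$ assigned to stage $m$, if there is one.
  Extend $t$ and $c$ so that $h_1,\ldots,h_m$ are determined on $F$. Suppose
  that the second condition for a pattern holds for all $n\leq m$. (If its dual
  holds, reverse $\ind$ in what follows. If neither holds, end the stage.)

  Let $O$ be a finite set containing $F$ and the current domains and ranges of
  $t$ and $c$. Let $Z$ be the union of $F$ and the domains and ranges of all the
  $\phi_n$. Choose $v\in G_F$ such that $Z_0=Zv^{-1}$ satisfies $Z_0\ind_FO$.
  For $j=1,\ldots,m$ in turn, (E) gives a partial automorphism
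  $Z_{j-1}\to Z_j$ that agrees with $t$ on $Ft^{j-1}$ and satisfies
  \[
    Z_j\ind_{Ft^j}\; O\cup\bigcup_{0\leq i<j}Z_i\;\cup\;O_jf^{-k_j},
    \qquad\text{where}\qquad O_j=O\cup\bigcup_{1\leq i<j}Z_if^{k_i}.
  \]
  Since $Z_{j-1}$ is independent from the current $\dom t$ over $Ft^{j-1}$,
  Lemma \ref{lem-glue} allows us to add this map to $t$.

  Now $Z_0s_n\ind_{Fs_n}O_n$ for $n\leq m$. Let $\psi_n$ be the conjugate of
  $\phi_n$ by $v^{-1}s_n$. It agrees with $c$ on $E_ns_n$, and
  \eqref{eq-pattern} and transitivity give
  \[
    \dom\psi_n\ind_{E_ns_n}O_n\qquad\text{and}\qquad
    \ran\psi_n\ind_{E_ns_nc}O_n.
  \]
  By Lemma \ref{lem-glue}, we may add $\psi_1,\ldots,\psi_m$ to $c$ in this
  order. Then $h_n^v$ extends $\phi_n$ for $n\leq m$. The same holds for $n>m$,
  since those $h_n$ will fix $Z_0$ pointwise.
\end{proof}

The null sequences form a Polish group $\mathcal N$ under termwise
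multiplication. A base of neighbourhoods of the identity is given by the
subgroups of null sequences in $G_E$, for finite $E$.

\begin{lem}\label{lem-conjugates}
  Let $h$ be rich. Under the continuous map $\Phi:G^3\to\mathcal N$ given by
  $(\alpha_1,\alpha_2,\alpha_3)\mapsto h^{\alpha_1}h^{\alpha_2}h^{\alpha_3}$,
  the image of every non-empty open set is somewhere dense.
\end{lem}
\begin{proof}
  Let $x,y,z$ be rich and let $D$ be finite. It suffices to show that the
  products of $G_D$-conjugates of $x$, $y$ and $z$ are somewhere dense. Put
  \[
    E=D\cup\bigcup_n\big(Dx_n^{-1}\cup Dz_n\big),\quad P_n=Ex_n,\quad
    Q_n=Ez_n^{-1},\quad K_n=D\cup Dy_n^{-1},\quad L_n=K_ny_n.
  \]
  All these sets contain $D$. The sets $F=E\cup\bigcup_nP_nQ_n$ and
  $F'=\bigcup_nK_nL_n$ are finite. After conjugating $y$ by an element of $G_D$,
  we may assume that $F'\ind_DF$.

  We first show that, if $D\subseteq P\subseteq F$, $D\subseteq K\subseteq F'$
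  and $Y$ is finite, then there is $\gamma\in G_{PK}$ with
  \begin{equation}\label{eq-middle}
    Y\gamma\ind_PF\qquad\text{and}\qquad F'\ind_KY\gamma.
  \end{equation}
  Move $Y$ by an element of $G_{PK}$ so that $Y\ind_{PK}F$. Since $K\ind_PF$,
  transitivity gives $Y\ind_PF$. Now move $Y$ by an element of $G_{FK}$ so that
  $F'\ind_{FK}Y$. This preserves $Y\ind_PF$, and since $F'\ind_KF$ it gives
  $F'\ind_KY$.

  Let $e_n=x_ny_nz_n$ and $T_n=E\cup K_nx_n^{-1}\cup Ee_n^{-1}$, so that $T_n=E$
  for large $n$. The set $U$ of $g\in\mathcal N$ such that $g_n$ agrees with
  $e_n$ on $T_n$ for all $n$ is open and non-empty. Fix $g\in U$ and a finite
  set $X\supseteq\bigcup_nT_n$. We will find a product of conjugates whose $n$th
  term agrees with $g_n$ on $X$ for all $n$.

  Use \eqref{eq-middle} to choose:
  \begin{itemize}
    \item $u\in G_E$ for $Y=X\cup\bigcup_nXg_n$ and $(P,K)=(E,D)$;
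    \item $\gamma_n\in G_{P_nK_n}$ for $Y=Xx_n$ and $(P,K)=(P_n,K_n)$;
    \item $\delta_n\in G_{Q_nL_n}$ for $Y=Xg_nz_n^{-1}$ and $(P,K)=(Q_n,L_n)$.
  \end{itemize}
  For all large $n$, we can and do take $\gamma_n=\delta_n=u$. Consider the
  three partial automorphisms
  \[
    mu\ \longmapsto\ mx_n\gamma_n\ \longmapsto\ mg_nz_n^{-1}\delta_n\
    \longmapsto\ mg_nu\qquad(m\in X).
  \]
  For large $n$, each is the identity on $Xu$. The first agrees with $x_n$ on
  $E$. Because $g_n$ and $e_n$ agree on $T_n$, the second agrees with $y_n$ on
  $K_n$, and the third agrees with $z_n$ on $Q_n$. By \eqref{eq-middle}, as $n$
  varies they form a pattern for $x$ over $F$, a dual pattern for $y$ over $F'$,
  and a pattern for $z$ over $F$, respectively.

  Hence there are $v_1,v_2,v_3\in G_D$ such that $x_n^{v_1}y_n^{v_2}z_n^{v_3}$
  maps $mu$ to $mg_nu$ for all $m\in X$ and all $n$. Conjugating by $u^{-1}$
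  gives the required product.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-ten}]
  Let $h$ be given by Lemma \ref{lem-rich}. By Lemmas \ref{lem-category} and
  \ref{lem-conjugates}, there is a finite $E_0$ such that every null sequence in
  $G_{E_0}$ has the form
  \begin{equation}\label{eq-six}
    h^{\alpha_1}h^{\alpha_2}h^{\alpha_3}
    \big(h^{\beta_1}h^{\beta_2}h^{\beta_3}\big)^{-1}.
  \end{equation}
  Fix finite sets $E_0\subseteq E_1\subseteq\cdots$ with union $M$, and powers
  $\sigma_n$ of $f$ with $E_n\sigma_n\ind_\emptyset E_n$.

  Given $(g_n)$, use Lemma \ref{lem-three} to write $g_n=p_nq_n^{\sigma_n}r_n$
  with $p_n,q_n,r_n\in G_{E_n}$. The sequence $p_1,q_1,r_1,p_2,\ldots$ is null,
  and so has the form \eqref{eq-six}. Thus $g_n$ is given by a group word in the
  nine elements $f,t,c,\alpha_i,\beta_i$, and this word does not depend on
  $(g_n)$. Take as a tenth element the inverse of the product of the nine. The
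  inverse of each of the ten is then a product of the others.
\end{proof}

\section{Short words}\label{section-short}

If $A$ is a subset of a set, we identify $\sym(A)$ with the group of
permutations supported on $A$. The following lemma is well known.

\begin{lem}\label{lem-overlap}
  If $A\cap B$, $A\setminus B$ and $B\setminus A$ are countably infinite, then
  $\sym(A\cup B)=\sym(A)\sym(B)\sym(A)\sym(B)$.
\end{lem}
\begin{proof}
  Let $g\in\sym(A\cup B)$. After multiplying $g$ on the right by an element of
  $\sym(B)$, we may assume that $A\cap Ag^{-1}$ is infinite. Choose an infinite
  subset $W$ of this set with $A\setminus W$ and $A\setminus Wg$ infinite. There
  is $s\in\sym(A)$ mapping $A\setminus B$ onto $W$, and then $s'\in\sym(A)$ such
  that $sgs'$ fixes $A\setminus B$ pointwise. So $sgs'\in\sym(B)$.
\end{proof}

\begin{prop}\label{prop-log}
  Each of $\sym(\N)$ and $\autq$ has a universal sequence over a finite alphabet
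  whose $n$th term has length $O(\log n)$.
\end{prop}
\begin{proof}
  Inverses can be taken as extra letters, so group words suffice. Let $\Lambda$
  be a free group of rank two with an invariant linear order. List the positive
  words in its generators as $\lambda_1,\lambda_2,\ldots$ in order of length, so
  that $|\lambda_n|\leq\log_2n+1$. Order $\Omega=\Lambda\times\Z\times\Q$
  lexicographically, and let $\Omega_0=\{1\}\times\{0\}\times\Q$. The group
  $\Lambda$ acts on $\Omega$ by right multiplication in the first coordinate.
  Let $e$ add $1$ to the second coordinate when the first is not $1$, and fix
  all other points.

  Suppose that $(g_n)$ is a sequence in $\sym(\Omega)$ or $\aut(\Omega,\leq)$
  supported on $\Omega_0$. Every element of $\sym(\Q)$, and of $\autq$, is a
  commutator in that group; see \cite{Ore} and \cite[Theorem 2F]{Glass}. So
  $g_n=[k_{2n-1},k_{2n}]$ with all $k_n$ supported on $\Omega_0$. Let $a$ act as
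  $k_n$ on $\{\lambda_n\}\times\{0\}\times\Q$ for each $n$, and trivially
  elsewhere. Then $a_n=\lambda_na\lambda_n^{-1}$ agrees with $k_n$ on
  $\Omega_0$. The supports of $a_{2n-1}$ and $a_{2n}^e$ meet only within
  $\Omega_0$, and so
  \begin{equation}\label{eq-comm}
    g_n=[a_{2n-1},a_{2n}^e].
  \end{equation}
  This is a word of length $O(\log n)$ in four elements. By Lemma
  \ref{lem-overlap}, $\sym(\Omega)$ is a product of four conjugates of
  $\sym(\Omega_0)$, which settles the case of the symmetric group.

  Call a subset of $\Q$ \emph{sparse} if it is a union of bounded intervals with
  irrational endpoints whose closures lie in pairwise disjoint open intervals.
  Each of the larger intervals can be identified with $\Omega$ so that the
  smaller one becomes $\Omega_0$. Working in all of them at once, we see that
  \eqref{eq-comm} applies to any sequence supported on a single sparse set.

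  Now let $(g_n)$ be any sequence in $\autq$, acting also on $\R$. Working
  outwards from $z_0$, choose an increasing sequence of irrationals
  $(z_i)_{i\in\Z}$, unbounded in both directions, such that
  $z_{i-1}<z_ig_n<z_{i+1}$ whenever $n\leq|i|$. Put $J_i=[z_{6i},z_{6i+1}]$ and
  $J_i'=[z_{6i+3},z_{6i+4}]$. If $|i|>n$, then $J_i'g_n$ lies strictly between
  $J_i$ and $J_{i+1}$. So there is $p_n\in\autq$ that fixes every $J_i$
  pointwise and agrees with $g_n$ on $J_i'$ for $|i|>n$. It follows that
  $g_np_n^{-1}=q_nr_n$, where $r_n$ fixes every $J_i'$ pointwise and $q_n$ is
  supported on the interval $L_n$ between $J'_{-n-1}$ and $J'_{n+1}$.

  Choose $d\in\autq$ mapping $L_{2^{j+1}}$ onto $L_{2^j}$ for all $j\geq0$. The
  conjugate of $q_n$ by $d^{\lceil\log_2n\rceil}$ is supported on $L_1$. This
  sequence of conjugates, the sequence $(r_n)$, and the sequence $(p_n)$ are
  each supported on a sparse set. Three applications of \eqref{eq-comm} complete
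  the proof.
\end{proof}

For the symmetric group we will need to prescribe one of two generators.

\begin{prop}\label{prop-fixed}
  There are an odd integer $p>1$ and positive words $u_n$ in two letters, of
  length $O(\log n)$, with the following property. Let $x$ be a permutation of a
  countably infinite set $I$, all of whose cycles have length $p$. For every
  sequence $(g_n)$ in $\sym(I)$, there is an involution $y\in\sym(I)$ such that
  $u_n(x,y)=g_n$ for all $n$.
\end{prop}
\begin{proof}
  Let $m$ be the number of letters used for $\sym(\N)$ in Proposition
  \ref{prop-log}, and put $r=6m$ and $p=2^{r+2}+1$. Partition $I$ into sets
  $A_i$, for $i\in\Z/p\Z$, with $A_ix=A_{i+1}$. Let $H=\sym(A_0\cup A_1)$. By
  repeated use of Lemma \ref{lem-overlap}, $\sym(I)$ is a fixed finite product
  of conjugates of $H$ by powers of $x$. As $x^{-1}=x^{p-1}$, it suffices to
  obtain $m$ arbitrary elements of $H$ from fixed words in $x$ and $y$.

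  Every element of $H$ is a commutator, and $[g,h]=(g^{-1})^2(gh^{-1})^2h^2$.
  Every permutation is a product of two involutions. So there are involutions
  $y_1,\ldots,y_r\in H$ such that each of the $m$ given elements is a product of
  three prescribed terms $(y_ky_l)^2$ with $k\neq l$. Put
  \[
    y=\prod_{j=1}^r x^{-2^j}y_jx^{2^j}\qquad\text{and}\qquad
    \tilde y_k=x^{2^k}yx^{-2^k}.
  \]
  The factors of $y$ have disjoint supports, so $y$ is an involution. The
  involution $\tilde y_k$ agrees with $y_k$ on $A_0\cup A_1$. It is supported on
  the sets $A_i\cup A_{i+1}$ with $i=2^j-2^k$ and $1\leq j\leq r$. These values
  of $i$ are even and satisfy $|i|<2^r$. If $k\neq l$, then
  $2^j-2^k=2^{j'}-2^l$ only when both sides are $0$. Hence the supports of
  $\tilde y_k$ and $\tilde y_l$ meet only within $A_0\cup A_1$, and
  $(\tilde y_k\tilde y_l)^2=(y_ky_l)^2$.
\end{proof}

\section{Proof of the Main Theorem}\label{section-main}

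In this section $\ind$ is a SIR. Let $p$ be as in Proposition \ref{prop-fixed},
let $I=\N\times\Z/p\Z$, and let $\Sigma=\sym(I)$. Let $x\in\Sigma$ add $1$ to the
second coordinate. We will make $\Sigma$ act on $M$, and show that $G$ is
boundedly generated by $\Sigma$ and one involution commuting with $x$.

\begin{lem}\label{lem-attach}
  Let $V$ carry a configuration. For each $j$ in a countable set, let
  $B_j\subseteq V$ be finite, let $Y_j$ be a finite set, and let a configuration
  on $B_j\sqcup Y_j$ extend the one on $B_j$. Exactly one configuration on
  $V\sqcup\bigsqcup_jY_j$ extends all of these and satisfies $Y_j\ind_{B_j}Z$
  for all $j$ and all finite $Z$ disjoint from $Y_j$.
\end{lem}
\begin{proof}
  If there are finitely many points in all, add the $Y_j$ one at a time using
  (E); uniqueness follows from (S). The independence of earlier sets from later
  ones follows from symmetry. Indeed, if $Y\ind_BW$ and $Y'\ind_{B'}WY$ with
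  $B,B'\subseteq W$, then $Y\ind_WY'$, and so $Y\ind_BWY'$. By (M) and
  uniqueness, the finite cases are compatible.
\end{proof}

We call this configuration the \emph{free attachment} of the \emph{pieces} $Y_j$
over the \emph{bases} $B_j$. By uniqueness, a permutation which restricts to a
symmetry of $V$ and permutes the given configurations on the sets
$B_j\sqcup Y_j$ is a symmetry of the free attachment.

\begin{lem}\label{lem-action}
  There are a continuous action of $\Sigma$ on $M$ by elements of $G$, and
  finite sets $M(S)\subseteq M$ indexed by the finite $S\subseteq I$, such that:
  \begin{enumerate}[\rm (i)]
    \item the sets $M(S)$ increase with $S$ and cover $M$,
      $M(\emptyset)=\emptyset$, $M(S)\sigma=M(S\sigma)$ for $\sigma\in\Sigma$,
      and $\Sigma_S$ fixes $M(S)$ pointwise;
    \item $M(S)\ind_{M(S\cap S')}M(S')$ for all $S$ and $S'$;
    \item if $O\subseteq M$ is finite and $x$-invariant, $Y$ is finite, and a
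      configuration on $O\sqcup Y$ extending that on $O$ has a symmetry $x'$
      that extends $x|_O$ and satisfies $(x')^p=1$, then it is represented by a
      map that is the identity on $O$ and intertwines $x'$ with $x$.
  \end{enumerate}
\end{lem}
\begin{proof}
  We build configurations on countable sets
  $\emptyset=V_0\subseteq V_1\subseteq\cdots$, on which $\Sigma$ acts by
  symmetries. Each point $v$ will have a finite non-empty set
  $\supp(v)\subseteq I$, with $\supp(v\sigma)=\supp(v)\sigma$, such that
  $\Sigma_{\supp(v)}$ fixes $v$. Let $S_k=\{1,\ldots,k\}\times\Z/p\Z$.

  A \emph{problem} consists of a finite $x$-invariant set $B$ of points already
  constructed, a finite extension $B\sqcup Y$ of its configuration, and a
  symmetry $x'$ of this extension with $x'|_B=x|_B$ and $(x')^p=1$. At stage $k$
  we treat at most one problem, for which $B\subseteq V_{k-1}$ and all points of
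  $B$ have support in $S_k$. There are countably many problems, and each is
  eligible at all late stages, so we can treat them all.

  Let $K$ be the group of those $\sigma\in\Sigma$ that agree on $S_k$ with a
  power of $x$. It acts on $B\sqcup Y$ by the corresponding powers of $x'$, and
  this extends its action on $B$. The induced $\Sigma$-set $Y\times_K\Sigma$ is
  the union of copies $Y\sigma$ of $Y$, one for each of the countably many
  cosets $K\sigma$. Give $B\sigma\sqcup Y\sigma$ the configuration transported
  from $B\sqcup Y$, and give the points of $Y\sigma$ the support $S_k\sigma$.
  Let $V_k$ be the free attachment to $V_{k-1}$ of the pieces $Y\sigma$ over the
  bases $B\sigma$. Then $\Sigma$ acts on $V_k$ by symmetries, and $x$ acts on
  $Y$ as $x'$.

  The configuration on $V=\bigcup_kV_k$ is full. Indeed, given a one-point
  extension of an $x$-invariant finite set $B$, the free attachment to $B$ of
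  its $p$ translates by powers of $x$ is a problem. So the configuration is
  represented by a surjection $V\to M$, and $\Sigma$ acts on $M$ by elements of
  $G$.

  Let $V_k(S)$ be the set of points of $V_k$ with support in $S$, and let $M(S)$
  be the image of $\bigcup_kV_k(S)$. Stage $k$ adds finitely many points with
  support in $S$, and none if $pk>|S|$. Hence $M(S)$ is finite. Part (i) and
  continuity are now clear, and (iii) follows by lifting $O$ to a finite
  $x$-invariant subset of $V$.

  For (ii), we show by induction that $V_k(S)\ind_{V_k(S\cap S')}V_k(S')$,
  adding one piece $Y$ at a time. Suppose that $A\ind_CA'$, where $A$, $A'$ and
  $C$ are the points so far with support in $S$, $S'$ and $S\cap S'$. If $Y$ has
  support in $S\cap S'$, then $Y\ind_CAA'$. Hence $A\ind_CA'Y$, and so
  $AY\ind_{CY}A'Y$. If $Y$ has support in $S$ but not in $S'$, then $Y\ind_AA'$,
  and so $AY\ind_CA'$. The remaining case is symmetric.
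\end{proof}

We use the same symbol for an element of $\Sigma$ and for its image in $G$. The
set $\mathcal A$ of involutions in $G$ that commute with $x$ is closed, and
hence is a non-empty Polish space.

\begin{lem}\label{lem-extend}
  Let $\alpha_0$ be a partial automorphism that is an involution of a finite
  $x$-invariant set $O$ and commutes with $x$. Then $\alpha_0$ extends to an
  element of $\mathcal A$.
\end{lem}
\begin{proof}
  It suffices to extend $\alpha_0$ to a map of the same kind that is defined on
  a given $x$-orbit $Y$ outside $O$. Let $Y'$ be a copy of $Y$. Give $O\sqcup Y'$
  the configuration represented by $\alpha_0$ on $O$ and the natural map
  $Y'\to Y$. The free attachment of $Y$ and $Y'$ over $O$ has two commuting
  symmetries. One acts as $x$ on each of $O$, $Y$ and $Y'$. The other acts as
  $\alpha_0$ on $O$ and exchanges $Y$ with $Y'$. Apply Lemma
  \ref{lem-action}(iii), with $O\cup Y$ in place of $O$. The second symmetry
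  then induces the required extension.
\end{proof}

\begin{prop}\label{prop-bounded}
  There is $\alpha\in\mathcal A$ such that $G=(\Sigma\alpha)^{12}\Sigma$.
\end{prop}
\begin{proof}
  A \emph{task} consists of finite sets $S,R\subseteq I$, a coset $\Sigma_Sq$
  with $S\cup Sq\subseteq R$, and a partial automorphism $\theta$. There are
  countably many tasks. Given a task and $\alpha\in\mathcal A$, write
  \[
    X=\dom\theta,\qquad D=M(S),\qquad B=M(R),\qquad C=B\alpha.
  \]
  Say that $\alpha$ \emph{accepts} the task if the representative $q$ of the
  coset can be chosen so that
  \begin{equation}\label{eq-accept}
    D\cup Dq\subseteq C\qquad\text{and}\qquad Cq\ind_{Dq}C,
  \end{equation}
  and so that $\theta$ is defined and agrees with $\alpha q\alpha$ on
  $T=(C\cup Cq^{-1})\alpha$. Say that $\alpha$ \emph{solves} the task if
  $\theta$ extends to an element of $\Sigma_R\,\alpha\,\Sigma_Sq\,\alpha\,\Sigma_R$.
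  Both are open conditions on $\alpha$.\medskip

  \noindent\textbf{Claim.} \textit{If $\alpha$ accepts a task, then every
  neighbourhood of $\alpha$ in $\mathcal A$ contains an element that solves
  it.}\medskip

  Let $O\supseteq X\cup X\theta$ be a finite set invariant under $x$ and
  $\alpha$. We must find a solution that agrees with $\alpha$ on $O$. Note that
  $B\subseteq X\cap X\theta$, and so $B,C\subseteq O$. Choose a finite
  $x$-invariant $R'\supseteq R$ such that $N=M(R')$ contains $O$.

  Choose $q_1,q_3\in\Sigma_R$ with $R'q_1\cap R'=R'q_3^{-1}\cap R'=R$, and put
  $Y_1=Xq_1$ and $Y_4=X\theta q_3^{-1}$. By Lemma \ref{lem-action}(ii),
  $Y_1\ind_BN$ and $Y_4\ind_BN$.

  Choose $q_2\in\Sigma_Sq$ with $R'q_2\cap R'=Sq$, so that $Nq_2^{-1}\ind_DN$.
  By \eqref{eq-accept} and Lemma \ref{lem-glue}, some $\gamma\in G_C$ agrees
  with $qq_2^{-1}$ on $Cq^{-1}$. By (E), we can choose $\gamma$ so that
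  $Y_2=X\alpha\gamma$ is independent from $N\cup Nq_2^{-1}$ over
  $C\cup Cq_2^{-1}$. The set $D$ lies in both $C$ and $Cq_2^{-1}$, so
  $Cq_2^{-1}\ind_CN$ and $C\ind_{Cq_2^{-1}}Nq_2^{-1}$. By transitivity,
  $Y_2\ind_CN$ and $Y_2\ind_{Cq_2^{-1}}Nq_2^{-1}$. Thus $Y_3=Y_2q_2$ satisfies
  $Y_3\ind_CN$.

  Define partial automorphisms $\phi:Y_1\to Y_2$ and $\psi:Y_3\to Y_4$ by
  \[
    (mq_1)\phi=m\alpha\gamma,\qquad (m\alpha\gamma q_2)\psi=m\theta q_3^{-1}
    \qquad(m\in X).
  \]
  Then $q_1\phi q_2\psi q_3$ equals $\theta$ on $X$, and $\phi$ agrees with
  $\alpha$ on $B$. Also $\psi$ agrees with $\alpha$ on $C$. To see this, let
  $c\in C$ and $m=cq^{-1}\alpha\in T$. Then $m\alpha\gamma q_2=c$, and
  $m\theta=c\alpha$ lies in $B$ and so is fixed by $q_3$.

  All these properties are preserved if, for $\sigma_i\in\Sigma_{R'}$, we
  replace $Y_i$ by $Y_i\sigma_i$, replace $q_1,q_2,q_3$ by
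  $q_1\sigma_1$, $\sigma_2^{-1}q_2\sigma_3$, $\sigma_4^{-1}q_3$, and transport
  $\phi$ and $\psi$ accordingly. So we may assume that
  $Y_i\subseteq M(R'\cup U_i)$, where the $4p$ sets $U_ix^j$ are disjoint from
  $R'$ and from one another. By Lemma \ref{lem-action}(ii), each $Y_ix^j$ is
  independent from the union of the others over $N$. It is also independent from
  $N$ over $Bx^j$ if $i\in\{1,4\}$, and over $Cx^j$ if $i\in\{2,3\}$. By
  transitivity, these $4p$ sets represent a free attachment to $O$ over these
  bases.

  It follows that the union of $\alpha|_O$ and the conjugates of $\phi^{\pm1}$
  and $\psi^{\pm1}$ by the powers of $x$ is a partial automorphism. It is an
  involution and commutes with $x$. By Lemma \ref{lem-extend} it extends to some
  $\alpha'\in\mathcal A$, and $q_1\alpha'q_2\alpha'q_3$ extends $\theta$. This
  proves the claim.\medskip

  By the claim, the elements of $\mathcal A$ that accept a given task without
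  solving it form a nowhere dense set. So some $\alpha\in\mathcal A$ solves
  every task that it accepts. Consider the map $\Sigma^3\to G$ given by
  $(q_1,q_2,q_3)\mapsto q_1\alpha q_2\alpha q_3$.

  A non-empty open subset of $\Sigma^3$ contains
  $q_1\Sigma_R\times\Sigma_Sq\times\Sigma_Rq_3$ for some $q_1,q,q_3,S$ and all
  sufficiently large $R$. Take $R\supseteq S\cup Sq$ so large that
  $(D\cup Dq)\alpha\subseteq B$. By Lemma \ref{lem-action}(ii), we can choose
  $q$ within its coset so that \eqref{eq-accept} holds. Then $\alpha$ accepts
  the task for every $\theta$ extending the restriction of $\alpha q\alpha$ to
  $T$. Hence $\Sigma_R\alpha\Sigma_Sq\alpha\Sigma_R$ is dense in the open set
  $G_T\alpha q\alpha$.

  Lemma \ref{lem-category} now gives a finite $E$ with
  $G_E\subseteq(\Sigma\alpha)^4\Sigma$. By Lemma \ref{lem-action}, there is
  $\sigma\in\Sigma$ with $E\sigma\ind_\emptyset E$. The result follows from
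  Lemma \ref{lem-three}.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
  Suppose first that $M$ has a SIR. Let $\alpha$ be given by Proposition
  \ref{prop-bounded}, and put $a=x\alpha$. Since $x$ and $\alpha$ commute and
  $p$ is odd, $a^p=\alpha$ and $a^{p+1}=x$. Given a sequence $(g_n)$ in $G$,
  choose $q_1,q_2,\ldots\in\Sigma$ with
  \[
    g_n=q_{13n-12}\,\alpha\,q_{13n-11}\,\alpha\cdots\alpha\,q_{13n}.
  \]
  By Proposition \ref{prop-fixed}, there is $b\in\Sigma$ with $q_i=u_i(x,b)$ for
  all $i$. Therefore
  \[
    g_n=u_{13n-12}(a^{p+1},b)\;a^p\;u_{13n-11}(a^{p+1},b)\;a^p\cdots
    a^p\;u_{13n}(a^{p+1},b).
  \]
  This positive word has length $O(\log n)$, and depends on neither $M$ nor
  $(g_n)$.

  For $(\Q,\leq)$, take the sequence of Proposition \ref{prop-log}, with $m$
  letters say. Substitute for its letters the first $m$ terms of the sequence in
  Theorem \ref{thm-hjmp}. The result is universal, and the lengths increase by
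  at most a constant factor.
\end{proof}

\section{The characterisation and its limits}\label{section-char}

A group with a universal sequence over a finite alphabet has no non-trivial
countable quotient. Indeed, the sequence would be universal for the quotient,
which contains uncountably many sequences but only countably many finite tuples.

\begin{proof}[Proof of Theorem \ref{thm-char}]
  By Theorem \ref{thm-ten}, the open subgroup $G_A$ has a $10$-letter universal
  sequence.\medskip

  \textbf{(i).} If the rank is finite, then a countable dense subset of $G$ lies
  in a finitely generated subgroup. Conversely, if $\Gamma$ is finitely
  generated and dense, then $G=\Gamma G_A$. So any countable subset of $G$ lies
  in the subgroup generated by $\Gamma$ and ten further elements.\medskip

  \textbf{(ii).} If $G$ is a finite product of conjugates of $G_A$, take the
  conjugating elements and their inverses as extra letters.

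  Conversely, let $(w_n)$ be universal for $G$ over a finite alphabet. List the
  conjugates of $G_A$ as $H_1,H_2,\ldots$, allowing repetitions, and put
  $N_k=(H_1\cup\cdots\cup H_k)^k$. The union of the $N_k$ is a normal subgroup
  of countable index, and so equals $G$. If $G$ is not a finite product of
  conjugates of $G_A$, then we can choose $g_n\notin N_n^{|w_n|}$ for every $n$.
  Any values for the letters lie in some $N_k$, and then the value of $w_k$ is
  not $g_k$. This is a contradiction.\medskip

  \textbf{(iii).} There are finitely many orbits on $2|A|$-tuples, so
  $G=G_AFG_A$ for a finite set $F$. Hence $G$ has finite Sierpi\'nski rank, and
  the normal closure of $G_A$ has finite index. If $G$ has no proper open
  subgroup of finite index, then every element of $F$ lies in a finite product
  of conjugates of $G_A$, and (ii) applies. Otherwise $G$ has a non-trivial
  finite quotient, and so has no universal sequence over a finite alphabet.
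\end{proof}

The final example shows that the independence hypothesis cannot be dropped. It
uses the circles of Casanovas, Lascar, Pillay and Ziegler \cite{CLPZ}, coded on
tuples as in Ivanov's $\aleph_0$-categorical theory that is not $G$-compact; see
\cite{CPZ}.

\begin{prop}\label{prop-example}
  There is an $\aleph_0$-categorical Fra\"iss\'e limit whose automorphism group
  has no proper open subgroup of finite index, but has a countable subset lying
  in no finitely generated subgroup.
\end{prop}
\begin{proof}
  For $n\geq2$, let $H_n$ be the group of permutations of $\Q/\Z$ that preserve
  the circular order and commute with $r\mapsto r+1/n$. It has finitely many
  orbits on $k$-tuples for each $k$. It is generated by its point stabilisers,
  which are isomorphic to $\autq$. Hence $H_n$ has no non-trivial finite
  quotient.

  Let $M$ be a countable set with maps $\pi_n$, for $n\geq2$, from its
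  $n$-tuples of distinct points to $\Q/\Z$. Choose these generically: for each
  finite $F\subseteq M$, every assignment of values to the tuples involving one
  new point and points of $F$ is realised in $M$. Let $G$ be the closed group of
  permutations $g$ of $M$ that induce, through $\pi_n$, an element $g_n\in H_n$
  for every $n$. By back-and-forth, any finite partial bijection of $M$
  compatible with a given element of $\prod_nH_n$ extends to an element of $G$
  inducing it. So $G\to\prod_nH_n$ is onto, and $G$ has finitely many orbits on
  $k$-tuples for each $k$. Thus $G$ is the automorphism group of an
  $\aleph_0$-categorical Fra\"iss\'e limit.

  The kernel $K$ of this map has a SIR: put $A\ind_CB$ if $A\cap B\subseteq C$
  and every tuple in $ABC$ meeting both $A\setminus C$ and $B\setminus C$ has
  value $0$. By the Main Theorem, $K$ has no non-trivial finite quotient. Let
  $N$ be an open normal subgroup of finite index in $G$, with $G_F\leq N$ and
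  $F$ finite. Then $K\leq N$. The image of $N$ contains every $H_n$, and it
  contains $\prod_{n>|F|}H_n$. Hence $N=G$.

  If $g_n\in H_n$, then $rg_n-r$ is within $1/n$ of $(0)g_n$ for all $r$. So,
  for a non-principal ultrafilter $\mathcal U$, the map
  $g\mapsto\lim_{\mathcal U}(0)g_n$ is a homomorphism $G\to\R/\Z$. It is onto,
  since each $H_n$ contains all rational rotations. The countable subgroup
  $\Q/\Z$ lies in no finitely generated subgroup of $\R/\Z$, and a choice of
  preimages of its elements gives the required subset of $G$.
\end{proof}

\end{document}
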